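\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\MSpec}{MSpec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bands}{Bands}
\DeclareMathOperator{\BAff}{BAff}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Funpm}{{\mathbb F_1^\pm}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\0}{\mathbf 0}

\title{The points of an affine band scheme: a short proof via Rees congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

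\begin{document}

\begin{abstract}
Baker, Jin and Lorscheid showed that four axioms determine the spectrum of a band: all of its coverings are trivial, and its points are the prime $m$-ideals. We give a short self-contained proof. The statement about coverings follows by gluing the element $(1,0)$ in a subband of $B\times B$. The statement about points follows by writing down an irreducible closed set for each prime $m$-ideal.
\end{abstract}

\maketitle
\begin{small}\tableofcontents\end{small}

\section*{Introduction}

\subsection*{Motivation and overview}
In \cite{BJL}, Baker, Jin and Lorscheid introduced bands, a class of algebraic objects that includes rings, hyperrings and partial fields, and built a scheme theory on them. A band has several kinds of prime ideals, and hence several candidates for its spectrum. The theorem on which the theory rests, \cite[Prop.~2.1 and Thm.~2.2]{BJL}, decides between them. Suppose that spectra are sober, that their topology is generated by principal opens, that coverings are stable under base change, and that morphisms glue. Then every covering of a non-empty affine band scheme contains an isomorphism, and the points of $\Spec B$ are the prime ideals of the multiplicative monoid of $B$, called prime $m$-ideals.

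\medskip

We reprove these results for arbitrary bands and arbitrary coverings; see Proposition~\ref{prop: coverings} and Theorem~\ref{thm: points}. Only definitions are taken from \cite{BJL}.

\subsection*{More detailed overview of the proof}

\subsubsection*{Coverings}
As in \cite{BJL}, we test a covering $\{\Spec B[h_i^{-1}]\}$ by gluing sections after a base change. The test algebra of \cite{BJL} is given by generators $a_i$ and relations $a_ih_j=a_jh_i$. One then has to know that the fractions $a_i/h_i$ come from a global element only if some $h_i$ is a unit, which requires control over a quotient of a free algebra by a generated null ideal. In a recent proof of the analogous theorem for semirings, Lorscheid \cite[Section~2]{Lor26} uses the symmetric algebra of an ideal for the same purpose.

Our test algebra is an explicit subset of $B\times B$. For an $m$-ideal $I$, it is the congruence of Rees \cite{Rees},
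\[
 R_I \ = \ \{(a,b)\in B\times B \mid a=b \text{ or } a,b\in I\},
\]
viewed as a band. If the principal opens of the elements of $I$ cover $\Spec B$, then gluing shows that $(1,0)\in R_I$, and so $1\in I$. There is no presentation to analyse.

\subsubsection*{Points}
To realize a prime $m$-ideal $\fp$ by a point, \cite{BJL} finds a closed point of $\Spec B_\fp$ with Zorn's lemma. To obtain a bijection, it identifies $\Spec B_\fp$ with a possibly infinite intersection of open subsets and uses completely prime filters. The argument of \cite{Lor26} also passes through localization at $\fp$. We apply the covering statement to $B[h^{-1}]$ instead. This shows directly that the common zero set of the elements of $\fp$ is irreducible, and its generic point is the point we want. Recovering points from a base in this way is a standard device of Stone duality, cf.\ \cite[II.1]{Johnstone}. The easy half, that a point is determined by its prime $m$-ideal, is as in \cite[Lemma~2.1]{Lor26}.

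\subsubsection*{Related results}
The space of prime $m$-ideals is the spectrum of a pointed monoid, a variant of the spectrum used by Deitmar \cite{Deitmar}. It has been compared with the relative schemes of To\"en and Vaqui\'e by Vezzani \cite{Vezzani} for monoids and by Hamada \cite{Hamada} for bands; see also \cite[Prop.~8.2]{Lor17} for blueprints. In that approach coverings are defined through categories of modules, which play no role here.

For completeness, Section~\ref{subsection: spectrum} proves the converse: prime $m$-ideals satisfy the axioms, and the resulting functor is adjoint to global sections. That section follows the usual argument for schemes, and we claim no novelty for it.

\section{Bands}

\subsection{Definitions}
A \emph{pointed monoid} is a commutative monoid $B$ with an absorbing element $0$. The finite formal sums of nonzero elements of $B$ form a semiring $B^+$, in which $0\in B$ is read as the empty sum.

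\begin{df}
 A \emph{band} consists of a pointed monoid $B$ and an ideal $N_B$ of $B^+$, whose elements are called \emph{null}, such that each $a\in B$ has exactly one $-a\in B$ for which $a+(-a)$ is null. A \emph{morphism} is a multiplicative map that preserves $0$, $1$ and null sums.
\end{df}

We write $\Bands$ for the resulting category, $\0$ for the band with $0=1$, and $B^\times$ for the group of units of $B$. Multiplying $1+(-1)$ by $a$ gives $-a=(-1)a$, and in particular $(-1)^2=1$.

The band $\Funpm[T]$ has the elements $0$ and $\pm T^n$ for $n\geq0$, and its null set is generated by $1+(-1)$. A morphism from it to $B$ must preserve $-1$ and may send $T$ anywhere. Thus
\begin{equation}\label{eq: line}
 \Hom(\Funpm[T],B) \ = \ B.
\end{equation}

An \emph{$m$-ideal} is a subset $I\subset B$ with $0\in I$ and $BI\subset I$. It is \emph{prime} if $B-I$ is a multiplicative set, i.e., contains $1$ and is closed under products. If $B\neq\0$, then $B-B^\times$ is a prime $m$-ideal.

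\subsection{Localizations}
For a multiplicative set $S$, the monoid of fractions $S^{-1}B$ carries the null set $S^{-1}N_B\subset S^{-1}(B^+)=(S^{-1}B)^+$. It is a band: the sum $\frac as+\frac bs$ is null if and only if $ta+tb\in N_B$ for some $t\in S$, that is, if and only if $\frac bs=\frac{-a}s$. A morphism $f:B\to C$ with $f(S)\subset C^\times$ extends uniquely to $S^{-1}B$, by $\frac as\mapsto f(a)f(s)^{-1}$.

We write $B[h^{-1}]$ when $S$ consists of the powers of $h$. By the universal property, $B[h^{-1}][g^{-1}]=B[(gh)^{-1}]$, and the pushout of $B\to B[h^{-1}]$ along $f:B\to C$ is $C[f(h)^{-1}]$.

\subsection{Rees bands}

\begin{df}
 The \emph{Rees band} of an $m$-ideal $I$ of $B$ is
 \[
  R_I \ = \ \{(a,b)\in B\times B \mid a=b \text{ or } a,b\in I\}
 \]
 with coordinatewise multiplication. A sum $\sum(a_k,b_k)$ is null if both $\sum a_k$ and $\sum b_k$ are null.
\end{df}

Since $BI\subset I$, the set $R_I$ is a pointed submonoid of $B\times B$. The null sums form an ideal. The only possible additive inverse of $(a,b)$ is $(-a,-b)=(-1,-1)(a,b)$, which lies in $R_I$. Hence $R_I$ is a band. The diagonal $B\to R_I$ and the two projections $R_I\to B$ are morphisms.

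\section{Band schemes}

\subsection{The axioms}
We recall the setting of \cite[Section~2.1]{BJL}. Let $\BAff$ be the opposite category of $\Bands$, and let $\Spec B$ be the object that corresponds to $B$. For $X=\Spec B$ and $h\in B$, we call $U_h=\Spec B[h^{-1}]\to X$ a \emph{principal open}.

Suppose that each $X$ is given a topological space $|X|$, functorially in $X$, and a class of affine open subschemes. The latter are monomorphisms $V\to X$, called \emph{open immersions}, that induce open embeddings $|V|\to|X|$. A \emph{covering family} of $X$ is a family of open immersions whose images cover $|X|$. We write $D(h)$ for the image of $|U_h|$ in $|X|$. The axioms are as follows.
\begin{enumerate}[label={\rm(A\arabic*)}]
 \item\label{A1} Principal opens are open immersions, and the sets $D(h)$ generate the topology of $|X|$. Each affine open subscheme $V$ of $X$ has a covering family $\{U_{h_j}\to V\}$ of morphisms over $X$, where the $U_{h_j}$ are principal opens of $X$.
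 \item\label{A2} Morphisms induce continuous maps, and any base change of a covering family is a covering family.
 \item\label{A3} For each $Y$ in $\BAff$, the presheaf $\Hom(-,Y)$ satisfies the sheaf condition for all covering families.
 \item\label{A4} Each $|X|$ is sober: an irreducible closed subset has exactly one generic point.
\end{enumerate}

The comparison map $\Phi_X$ of \cite{BJL} localizes $B$ at $S_x=\{h\in B\mid x\in D(h)\}$ and sends $x\in|X|$ to the preimage of the maximal $m$-ideal of $S_x^{-1}B$. It is thus part of the setting that $S_x$ is multiplicative and does not contain $0$. Since $U_{gh}\to X$ factors through $U_g$ and $U_h$, this says exactly that
\begin{equation}\label{eq: D}
 D(0)=\emptyset, \qquad D(1)=|X|, \qquad D(gh)=D(g)\cap D(h).
\end{equation}
In particular, $S_x$ contains all divisors of its elements, so
\[
 \Phi_X(x) \ = \ B-S_x \ = \ \{h\in B\mid x\notin D(h)\}.
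\]

\begin{rem}
 In \cite{BJL}, the space $|X|$ is to carry a sheaf of bands with nontrivial stalks and with sections $B[h^{-1}]$ on the base $\{D(h)\}$. This also yields \eqref{eq: D}. A point of $D(0)$ would have stalk $\0$. If $D(f)\subset D(g)\cap D(h)$, then $g$ and $h$ restrict to units of $B[f^{-1}]$, so $U_f\to X$ factors through $U_{gh}$. We do not otherwise need this sheaf.
\end{rem}

\subsection{Covering families}
Assume \ref{A1}--\ref{A3}, and let $X=\Spec B$. By \eqref{eq: line}, axiom \ref{A3} for $Y=\Spec\Funpm[T]$ gives the following gluing rule for every band $C$.
\begin{enumerate}[label={\rm(G)}]
 \item\label{G} If the sets $D(c_i)$ cover $|\Spec C|$ and the elements $s_i\in C[c_i^{-1}]$ agree in all $C[(c_ic_j)^{-1}]$, then exactly one element of $C$ maps to $s_i$ for all $i$.
\end{enumerate}

\begin{lemma}\label{lemma: key}
 Let $I$ be an $m$-ideal of $B$ with $|X|=\bigcup_{h\in I}D(h)$. Then $1\in I$.
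\end{lemma}

\begin{proof}
 Apply \ref{A2} to the diagonal $B\to R_I$. It shows that the principal opens of the elements $(h,h)$ with $h\in I$ cover $\Spec R_I$. The fractions
 \[
  s_h \ = \ \frac{(h,0)}{(h,h)} \ \in \ R_I[(h,h)^{-1}]
 \]
 agree on overlaps, because $(h,0)(g,g)=(g,0)(h,h)$. By \ref{G}, they come from an element $(a,b)\in R_I$.

 The two projections $R_I[(h,h)^{-1}]\to B[h^{-1}]$ send $s_h$ to $1$ and to $0$. So $a=1$ and $b=0$ in $B[h^{-1}]$ for every $h\in I$. Uniqueness in \ref{G}, now for $B$, gives $(a,b)=(1,0)$. By the definition of $R_I$, either $1=0$ or $1\in I$, and in both cases $1\in I$.
\end{proof}

\begin{ex}
 For $B=\Z$ and $I=2\Z\cup3\Z$, the band $R_I$ contains $(3,0)$ and $(2,0)$, but not their difference $(1,0)$. So $\Spec\Z[\frac12]$ and $\Spec\Z[\frac13]$ cannot cover $\Spec\Z$ in $\BAff$. Usual scheme theory does not see this obstruction, since $R_I$ is not a ring.
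\end{ex}

\begin{prop}[{\cite[Prop.~2.1]{BJL}}]\label{prop: coverings}
 Assume \ref{A1}--\ref{A3}. Apart from the empty covering of $\Spec\0$, the covering families are precisely the families of open immersions that contain an isomorphism. All affine open subschemes are principal.
\end{prop}

\begin{proof}
 A family that contains an isomorphism covers. Conversely, let $\{V_i\to X\}$ be a covering family. If $B=\0$, then every morphism to $X$ is an isomorphism. If $B\neq\0$, use \ref{A1} to cover each $V_i$ by principal opens $U_{h_{ij}}$ of $X$. Lemma~\ref{lemma: key}, applied to $B-B^\times$, shows that some $h_{ij}$ is a unit. Then the monomorphism $V_i\to X$ has a section, so it is an isomorphism.

 Let $V$ be an affine open subscheme of $X$. Either $V\simeq\Spec\0=U_0$, or the covering family of $V$ from \ref{A1} contains an isomorphism $U_h\to V$.
\end{proof}

\subsection{Points}

\begin{thm}[{\cite[Thm.~2.2]{BJL}}]\label{thm: points}
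 Assume \ref{A1}--\ref{A4}, and let $X=\Spec B$. Then $\Phi_X$ is a bijection from $|X|$ to the set of prime $m$-ideals of $B$. It maps $D(h)$ onto $\{\fp\mid h\notin\fp\}$ for every $h\in B$.
\end{thm}

\begin{proof}
 By \eqref{eq: D}, each $\Phi_X(x)$ is a prime $m$-ideal, and the $D(h)$ form a base. Two points with the same image lie in the same open sets, so they are equal by \ref{A4}.

 Given a prime $m$-ideal $\fp$, consider the closed set $Z=|X|-\bigcup_{g\in\fp}D(g)$. We claim that
 \begin{equation}\label{eq: Z}
  D(h)\cap Z=\emptyset \quad\Longleftrightarrow\quad h\in\fp.
 \end{equation}
 The implication from right to left is clear. If $D(h)$ misses $Z$, then $D(h)=\bigcup_{g\in\fp}D(gh)$, so $U_h$ is covered by its principal opens $U_{gh}$ with $g\in\fp$. By Lemma~\ref{lemma: key}, the $m$-ideal $\{g/h^n\mid g\in\fp,\ n\geq0\}$ of $B[h^{-1}]$ contains $1$. Hence a power of $h$ lies in $\fp$, and so does $h$.

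 By \eqref{eq: Z}, the set $Z$ meets $D(1)$, and if it meets $D(g)$ and $D(h)$, then it meets their intersection $D(gh)$. Thus $Z$ is irreducible, and by \ref{A4} it has a generic point $z$. An open set contains $z$ if and only if it meets $Z$, so \eqref{eq: Z} says that $\Phi_X(z)=\fp$. Therefore $\Phi_X$ is bijective. The last assertion holds because $x\in D(h)$ is equivalent to $h\notin\Phi_X(x)$.
\end{proof}

\subsection{The prime spectrum}\label{subsection: spectrum}
We finish with the converse. A \emph{band space} is a space $Y$ with a sheaf of bands $\cO_Y$. As in \cite[Rem.~2.7]{BJL}, each stalk is understood to have a maximal $m$-ideal, i.e., to be nontrivial. Morphisms are required to preserve non-units on stalks. We put $\Gamma Y=\cO_Y(Y)$. Limits and filtered colimits of bands are formed on the underlying monoids: a sum is null in a limit if all its components are, and in a filtered colimit if it comes from a null sum at some stage.

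Let $\MSpec B$ be the space of prime $m$-ideals of $B$, with the base $P_h=\{\fp\mid h\notin\fp\}$. It is functorial in $B$ by taking preimages. Put $B_\fp=(B-\fp)^{-1}B$ and $\cO(W)=\lim_{\fp\in W}B_\fp$, where the limit is over the maps $B_\fp\to B_\fq$ for $\fq\subset\fp$. This is a sheaf, because an open set that contains $\fp$ contains all such $\fq$.

If $h$ is not nilpotent, then the elements that divide no power of $h$ form the largest member of $P_h$, and hence $\cO(P_h)=B[h^{-1}]$. If $h$ is nilpotent, both sides are $\0$. It follows that the stalk at $\fp$ is $B_\fp$.

\begin{prop}[{cf.\ \cite[Section~2.2]{BJL}}]\label{prop: converse}
 The spaces $|\Spec B|=\MSpec B$, with the principal opens (up to isomorphism) as open immersions, satisfy \eqref{eq: D} and \ref{A1}--\ref{A4}. For every band space $Y$, taking global sections gives a bijection
 \[
  \Hom(Y,\MSpec B) \ \longrightarrow \ \Hom(B,\Gamma Y).
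 \]
 Consequently, $\MSpec$ is a fully faithful contravariant functor from bands to band spaces, and this adjunction determines it up to natural isomorphism.
\end{prop}

\begin{proof}
 Prime $m$-ideals correspond to morphisms of pointed monoids $B\to\{0,1\}$, and $P_h$ consists of those that extend to $B[h^{-1}]$. So $\MSpec B[h^{-1}]$ maps bijectively onto $P_h$, and $P_{a/h^n}$ corresponds to $P_{ah}$. This gives \eqref{eq: D} and \ref{A1}.

 For $B\neq\0$, the point $B-B^\times$ lies in $P_h$ only if $h$ is a unit. So every covering family contains an isomorphism or is the empty covering of $\Spec\0$. Both kinds satisfy \ref{A2} and \ref{A3}. If $Z$ is irreducible and closed, then $\{h\mid P_h\cap Z=\emptyset\}$ is a prime $m$-ideal. It is the only point that lies in exactly those $P_h$ that meet $Z$, which proves \ref{A4}.

 Now let $f:B\to\Gamma Y$ be a morphism. Since maps on stalks preserve units and non-units, any $\varphi:Y\to\MSpec B$ that induces $f$ satisfies
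 \[
  \varphi(y) \ = \ \{h\in B\mid f(h)_y\notin\cO_{Y,y}^\times\}.
 \]
 Conversely, this formula defines a map $\varphi:Y\to\MSpec B$. The set $Y_h=\varphi^{-1}(P_h)$ consists of the points near which $f(h)$ has an inverse. It is open, and the local inverses glue to an inverse on $Y_h$. So $f$ extends uniquely to $B[h^{-1}]\to\cO_Y(Y_h)$. By uniqueness these extensions commute with restrictions, and they define the only sheaf morphism $\cO\to\varphi_\ast\cO_Y$ that induces $f$. It preserves non-units on stalks by the choice of $\varphi(y)$. This proves the bijection. Full faithfulness is the case $Y=\MSpec C$, and uniqueness follows from Yoneda's lemma.
\end{proof}

\end{document}
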